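\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Conf}{{\rm C}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}
\title{Gambaudo--Ghys quasimorphisms extend to area preserving homeomorphisms of every compact oriented surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

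\begin{abstract}
Let $\Sigma$ be a compact oriented connected surface with an area measure $\mu$. We prove that every homogeneous Gambaudo--Ghys quasimorphism on $\Diff_0(\Sigma,\mu)$ extends, with the same defect, to $\Homeo_0(\Sigma,\mu)$. This removes a vanishing hypothesis from the extension theorem of Brandenbursky, K\k{e}dra, Marcinkowski and Shelukhin, and answers their question on the second cohomology of $\Homeo_0(\Sigma,\mu)$.

For closed surfaces of positive genus we also determine when the extension can be continuous, and confirm their conjecture on $1$-bounded classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact oriented connected surface, possibly with boundary, and let $\mu$ be the probability measure of an area form $\omega$. Write
$$
\cD=\Diff_0(\Sigma,\mu),\qquad \cH=\Homeo_0(\Sigma,\mu)
$$
for the identity components of the groups of area preserving diffeomorphisms and homeomorphisms supported in the interior. Let $\Conf_n(\Sigma)$ be the space of ordered configurations of $n$ points, and let $P_n(\Sigma)$ be its fundamental group. Closing up the trajectory of $x\in\Conf_n(\Sigma)$ under an isotopy from the identity to $f$ gives a braid $\gamma(f,x)\in P_n(\Sigma)$; see Section~\ref{S:prelim}.

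Throughout, $\varphi\colon P_n(\Sigma)\to\B R$ is a homogeneous quasimorphism. On the torus it is assumed to vanish on the centre, so that $\varphi(\gamma(f,x))$ does not depend on the isotopy. Following Gambaudo and Ghys \cite{GG}, one defines a quasimorphism on $\cD$ by
\begin{equation}\label{Eq:GG}
\Psi(f)=\int_{\Conf_n(\Sigma)}\varphi(\gamma(f,x))\,dx ,
\end{equation}
where $dx=d\mu^n$. Its differential is the restriction of the bounded cocycle
$$
b_\varphi(f,g)=\int_{\Conf_n(\Sigma)}\delta\varphi\bigl(\gamma(f,gx),\gamma(g,x)\bigr)\,dx ,
$$
which makes sense for all $f,g\in\cH$ \cite{BM,Ki}.

Brandenbursky, K\k{e}dra, Marcinkowski and Shelukhin \cite[Theorem 1.1]{BKMS} studied \eqref{Eq:GG} for homeomorphisms of closed surfaces of positive genus. They showed that the integral exists for all homeomorphisms exactly when $\varphi$ vanishes on the group $P_n(\Delta)$ of braids in a disc, and that the homogenization $\overline\Psi$ then extends continuously to $\cH$. Our main result is that an extension exists even when the integral diverges.

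\begin{theorem}\label{T:main}
For every $\Sigma$, $n$ and $\varphi$ as above the following hold.
\begin{enumerate}
\item There is a function $\widehat\Psi\colon\cH\to\B R$ such that $\widehat\Psi=\Psi$ on $\cD$ and $\delta\widehat\Psi=b_\varphi$.
\item The homogenization of $\widehat\Psi$ extends $\overline\Psi$ and has the same defect as $\overline\Psi$.
\item There is a sequence of $C^0$-continuous homogeneous quasimorphisms on $\cH$, with uniformly bounded defects, which converges to $\overline\Psi$ at every element of $[\cD,\cD]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Continuous extensions were studied by Entov, Polterovich and Py \cite{EPP}, who treated two-strand quasimorphisms on the torus and whose continuity criterion we use. Brandenbursky \cite{Br26} obtained continuous extensions on nonorientable surfaces, again for quasimorphisms vanishing on braids in a disc. The model for a discontinuous extension is that of the Calabi homomorphism of the disc, due to Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS}. From them we take the idea of applying a generalized limit to continuous quasimorphisms.
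\end{remark}

\begin{remark}
The divergence of \eqref{Eq:GG} comes from points that braid inside tiny discs. We surround the $n$ points by small, possibly nested, circles, and replace the points by generators of the Floer complex of these circles. The generators are chosen by a minimax for an action that has $\varphi$ as a summand. The resulting integrand ignores whatever happens in sufficiently small discs.

Several ingredients are borrowed. Filtrations of Floer complexes by linking numbers appear in work of Connery-Grigg \cite{CG} and Morabito \cite{Mo}. The passage from duality to a quasimorphism is due to Entov and Polterovich \cite{EP}. The operator $U$ below is used in the spirit of the bounds on spectral norms in \cite{BC21,DR}.
\end{remark}

\subsection*{Standard cohomology.}
Question 2 of \cite{BKMS} asks whether the class of $b_\varphi$, denoted there by $c(\mathcal G[\delta\varphi])$, can be non-trivial in ordinary cohomology. By Theorem~\ref{T:main}(1) the answer is no.

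\begin{corollary}
For every $\Sigma$, $n$ and $\varphi$, the class of $b_\varphi$ in $H^2(\Homeo_0(\Sigma,\mu),\B R)$ is zero.\qed
\end{corollary}

\subsection*{$C^0$-continuity.}
Under its hypothesis, \cite[Theorem 1.1]{BKMS} gives two further conclusions. One is continuity. The other is that $\delta\Psi$ is semi-bounded on $\Homeo_0(\Sigma)$, that is, $\sup_g|\delta\Psi(f,g)|<\infty$ for each $f$. Neither can be added to Theorem~\ref{T:main}, whichever extension is chosen. Let $\varphi^s$ be the average of the conjugates of $\varphi$ under the full braid group $B_n(\Sigma)$.

\begin{theorem}\label{T:cont}
If $\Sigma$ is closed of positive genus, then the following are equivalent.
\begin{enumerate}
\item $\varphi^s$ vanishes on $P_n(\Delta)$.
\item $\overline\Psi$ is $C^0$-continuous on $\cD$.
\item Some function on $\Homeo_0(\Sigma)$ with semi-bounded differential stays within a bounded distance of $\overline\Psi$ on $\cD$.
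\end{enumerate}
\end{theorem}

\subsection*{1-bounded cohomology.}
The next statement confirms the conjecture made in \cite[Remark 1.11]{BKMS}.

\begin{theorem}\label{T:conj}
Let $\Sigma$ be closed of positive genus and let $\varphi$ vanish on $P_n(\Delta)$. If \eqref{Eq:GG} is a quasimorphism on $\Homeo_0(\Sigma)$, then it is bounded. Hence a non-zero class $[\delta\Psi]\in H^2_{(1)}(\Homeo_0(\Sigma),\B R)$ is never represented by a bounded cocycle.
\end{theorem}

Our proof of Theorem~\ref{T:main} uses braids in an essential way, and we do not settle the following.

\begin{question}
Does every homogeneous quasimorphism on $\cD$ extend to $\cH$?
\end{question}

\section{Preliminaries}\label{S:prelim}

\subsection*{Quasimorphisms.}
We write $\delta\psi(f,g)=\psi(g)-\psi(fg)+\psi(f)$ and $D_\psi=\sup|\delta\psi|$. The homogenization $\overline\psi$ has defect at most $2D_\psi$, is invariant under conjugation, and is additive on commuting elements. For a bounded $2$-cochain $b$ put
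$$
Tb(f)=\sum_{j\ge0}2^{-j-1}\,b\bigl(f^{2^j},f^{2^j}\bigr).
$$
A telescoping sum gives
\begin{equation}\label{Eq:T}
\overline\psi=\psi-T\delta\psi .
\end{equation}

The group $\cD$ is $C^0$-dense in $\cH$ (Oh, Sikorav; see \cite[Section 1.1]{EPP}).

\begin{theorem}[{\cite[Proposition 1.4, Corollary 1.8]{EPP}}]\label{T:EPP}
Let $\psi$ be a homogeneous quasimorphism on $\cD$ that is linear on one-parameter subgroups. Suppose that $\psi$ vanishes on $\Ham(B)$ for all discs $B$ of sufficiently small area. Then $\psi$ extends to a $C^0$-continuous homogeneous quasimorphism on $\cH$.
\end{theorem}

\begin{lemma}\label{L:hom}
Every homomorphism $\cD\to\B R$ extends to $\cH$.
\end{lemma}

\begin{proof}
Since $\B R$ is divisible, it suffices to show that each $f\in\cD\cap[\cH,\cH]$ lies in $[\cD,\cD]$. The flux extends to $\cH$ as the mass flow homomorphism \cite{Fa}, so $f$ is Hamiltonian. If $\Sigma$ is closed or has positive genus, then $\Ham(\Sigma)=[\cD,\cD]$ by \cite{Ba,Ro}. Otherwise $\Sigma$ embeds in a disc. The Calabi homomorphism of the disc extends to its area preserving homeomorphisms \cite[Theorem 1.8]{CGHMSS}. So $f$ has zero Calabi invariant, and it is a product of commutators in $\Ham(\Sigma)$ by \cite{Ba}.
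\end{proof}

\subsection*{The braid cocycle.}
Let $\Delta\subset\Sigma$ be an open two-cell of full measure and let $z\in\Conf_n(\Delta)$ be the base-point. Let $\ell_x$ be the usual path of straight segments from $z$ to $x$. It is defined, and depends continuously on $x$, on an open set $\Omega\subset \Conf_n(\Delta)$ of full measure. We concatenate paths from right to left and denote reversal by a bar. For $x,f(x)\in\Omega$ put
$$
\gamma(f,x)=\bigl[\,\overline{\ell_{f(x)}}*\{f_t(x)\}*\ell_x\bigr],
$$
where $\{f_t\}$ is an isotopy from the identity to $f$ fixing $\partial\Sigma$.

A different isotopy changes $\gamma(f,x)$ by a central element on which $\varphi$ vanishes. (This element is trivial, except on the torus and on the sphere, where it has finite order.) Up to such elements, $\gamma(fg,x)=\gamma(f,gx)\gamma(g,x)$. The integral \eqref{Eq:GG} converges for $f\in\cD$ \cite{GG,Br15}. We regard $\varphi$ as a function on free homotopy classes of loops in $\Conf_n(\Sigma)$.

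Homeomorphisms close to the identity are joined to it by small isotopies \cite{EK}. Therefore $\varphi(\gamma(f,x))$ is locally constant in $(f,x)$ where $x,f(x)\in\Omega$. By dominated convergence, $b_\varphi$ is continuous on $\cH\times\cH$.

\subsection*{Floer homology of circles.}
Let $X$ be a Riemann surface diffeomorphic to the plane or the sphere, and let $o\in X$. Consider two or three smooth closed discs $D,D',D''$ containing $o$ in their interiors, with boundaries $L,L',L''$ in general position. Assume that none of the discs contains another and that their union is not $X$.

Let $CF(L,L')$ be the $\B F_2$-vector space with basis $L\cap L'$. Rigid holomorphic bigons and triangles with boundary on these circles are the immersed ones with convex corners, and they are automatically regular \cite[Section 13]{Se}. Their counts are thus invariant under orientation preserving diffeomorphisms. The inputs of a polygon are the corners where its counterclockwise boundary passes from $L$ to $L'$, or from $L'$ to $L''$. The remaining corner is the output. We write $n_o(u)\geq 0$ for the multiplicity of a polygon $u$ at $o$.

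\begin{lemma}\label{L:Floer}
There are linear maps $\partial$ and $U$ of $CF(L,L')$ and a product $CF(L,L')\otimes CF(L',L'')\to CF(L,L'')$, given by counts of rigid polygons, with the following properties.
\begin{enumerate}
\item $\partial$ is a differential, and $U$ and the product are chain maps. The homology has a basis $e,\theta$ with $Ue=0$, $U\theta=e$ and $e\cdot e=e$.
\item Pair $CF(L,L')$ with $CF(L',L)$ by making the intersection points dual bases. Then the differentials are adjoint, $\langle e,e\rangle=0$ and $\langle\theta,e\rangle=1$.
\item The bigons counted by $U$ have $n_o\ge1$. If $X$ is the plane, they have $n_o=1$, and the triangles counted by the product have $n_o=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find an area form on $X$ for which the discs have equal areas. By Stiemke's theorem of the alternative, the only obstruction is a non-zero, non-negative linear combination of their indicator functions whose coefficients sum to zero. No such combination exists. Indeed, a non-trivial combination with zero sum is negative at points lying in the disc with the smallest coefficient but not in the disc with the largest one. If $X$ is the sphere, add area near $o$ or outside all the discs, so that the circles become equators. The circles are now monotone, and Hamiltonian isotopic by isotopies supported away from $o$.

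We use monotone Floer theory \cite{Oh,BC09} over $R=\B F_2[t]$, counting a polygon $u$ with weight $t^{n_o(u)}$. The weights are compatible with the usual proofs, since $n_o$ is additive under gluing and is non-negative for Floer data that are standard near $o$. Put $s=t$ for the plane and $s=t+1$ for the sphere. The discs of Maslov index two through a point of any one circle have total weight $s$. The contributions of two circles cancel, so the weighted differential $\partial_t$ squares to zero.

By Hamiltonian invariance, the complex is homotopy equivalent over $R$ to that of two circles meeting in two points. That complex is given by $\partial_te=0$ and $\partial_t\theta=se$. Here $e$ is even, $\theta$ is odd, and $e$ corresponds to the unit, so $e\cdot e=e$.

Write $\partial_t=\partial+sU+s^2(\cdots)$ and reduce the product modulo $s$. Then $U$ induces the Bockstein homomorphism, and (1) follows. Interchanging $L$ and $L'$ exchanges the input and output of each bigon and reverses parity. The pairing on homology is perfect, which gives (2). Finally, $U$ counts the bigons with $n_o=1$ in the plane and those with odd $n_o$ in the sphere. This gives (3).
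\end{proof}

\section{Proof of the main theorem}

The following proposition, proved in Section~\ref{S:renorm}, supplies a substitute for the integrand of \eqref{Eq:GG}.

\begin{proposition}\label{P:F}
There are a constant $C$ and functions $F_k\colon\cD\times\Conf_n(\Sigma)\to\B R$, $k\in\B N$, with the following properties.
\begin{enumerate}
\item[(a)] $|F_k(g,x)-F_k(fg,x)+F_k(f,gx)|\le C$ for all $k,f,g,x$.
\item[(b)] $F_k(f,\cdot)$ is Borel. For every smooth path $\{f_t\}_{t\in[0,1]}$ in $\cD$, the function $F_k(f_t,x)$ is bounded in $(t,x)$.
\item[(c)] For each $k$ there is a disc $B_k$ such that $F_k$ is bounded on $\Ham(B_k)\times\Conf_n(\Sigma)$.
\item[(d)] Suppose $f_k\in\cD$ converge to $f\in\cH$ and $x_k\to x$, where $x,f(x)\in\Omega$. Then $F_k(f_k,x_k)=\varphi(\gamma(f,x))$ for all large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $\Psi_k(f)=\int F_k(f,x)\,dx$. By (a), (b) and invariance of the measure, $\Psi_k$ is a quasimorphism on $\cD$ with defect at most $C$. On a one-parameter subgroup, $\overline\Psi_k$ is additive and, by (b), locally bounded. So it is linear there. By (c) it vanishes on $\Ham(B_k)$. Any disc of smaller area is taken into $B_k$ by an element of $\cD$, so Theorem~\ref{T:EPP} applies. We obtain a continuous homogeneous extension $\Phi_k\colon\cH\to\B R$ of $\overline\Psi_k$, with defect at most $2C$.

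Let $f,g\in\cH$, and let $f_k,g_k\in\cD$ converge to $f,g$. For almost every $x$, the points $x$, $gx$ and $fgx$ lie in $\Omega$. For such $x$ and large $k$, (d) gives
$$
F_k(g_k,x)-F_k(f_kg_k,x)+F_k(f_k,g_kx)=\delta\varphi\bigl(\gamma(f,gx),\gamma(g,x)\bigr).
$$
By (a) and dominated convergence, $\delta\Psi_k(f_k,g_k)\to b_\varphi(f,g)$. Applying this to powers, and using (a) again, we get $T\delta\Psi_k(f_k)\to Tb_\varphi(f)$. By \eqref{Eq:T},
$$
\delta\Phi_k(f_k,g_k)\longrightarrow(b_\varphi-\delta Tb_\varphi)(f,g).
$$
Since $\Phi_k$ is continuous, we may choose $f_k,g_k$ so that $\delta\Phi_k(f_k,g_k)$ is within $1/k$ of $\delta\Phi_k(f,g)$. Hence
\begin{equation}\label{Eq:limit}
\delta\Phi_k\longrightarrow b_\varphi-\delta Tb_\varphi\qquad\text{pointwise on }\cH\times\cH .
\end{equation}
On $\cD\times\cD$ the limit equals $\delta\overline\Psi$. The value of a function at a fixed element of $[\cD,\cD]$ is a fixed finite linear combination of values of its differential. This proves (3).

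Choose a linear functional $\Lim$ on the space of all real sequences which extends the ordinary limit. The function $\Phi=\Lim_k\Phi_k$ is homogeneous, and $\delta\Phi=b_\varphi-\delta Tb_\varphi$ by \eqref{Eq:limit}. So $\overline\Psi-\Phi$ is a homomorphism on $\cD$. By Lemma~\ref{L:hom}, after adding a homomorphism to $\Phi$ we may assume that $\Phi=\overline\Psi$ on $\cD$. Then $\widehat\Psi=\Phi+Tb_\varphi$ satisfies (1), by \eqref{Eq:T}, and its homogenization is $\Phi$. The function $\delta\Phi$ is continuous because $b_\varphi$ is bounded and continuous. Its supremum over $\cH\times\cH$ therefore equals its supremum over the dense subset $\cD\times\cD$. This proves (2).
\end{proof}

\section{Renormalization of the integrand}\label{S:renorm}

Let $S=\Sigma$ if $\Sigma$ is closed. Otherwise let $S$ be $\Sigma$ with an open collar attached; extend $\omega$ to $S$, and extend elements of $\cD$ by the identity. Then $P_n(S)=P_n(\Sigma)$. Fix a Riemannian metric on $S$ and the associated complex structure.

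A \emph{meridian} is a loop in $\Conf_n(S)$ bounding a small holomorphic disc transverse to one of the diagonals. Meridians fall into finitely many conjugacy classes. After rescaling $\varphi$, we may thus assume that $D_\varphi\le1$ and that
\begin{equation}\label{Eq:small}
|\varphi(\beta)|\le \frac{j}{2n}\qquad\text{whenever $\beta$ is a product of $j$ conjugates of meridians.}
\end{equation}
Put $m_i=2ni$ for $1\le i\le n$, and fix a parameter $\lambda>3m_n$. In this section $O(1)$ denotes a quantity bounded by a constant depending only on $n$. In particular, the bound does not depend on $\lambda$.

\subsection*{Systems of discs.}
Let $D_1,\dots,D_n\subset S$ be smooth closed discs such that, for $j<i$, either $D_j\subset\operatorname{int}D_i$ or $D_j\cap D_i=\emptyset$. Then the torus $\B L=\prod\partial D_i$ lies in $\Conf_n(S)$. Let $N_i=\{j<i: D_j\subset D_i\}$, and let $\alpha_i$ be the loop in $\B L$ in which the $i$-th point goes once around $\partial D_i$. The conjugacy class of $\alpha_i$ depends only on $i$ and $N_i$, and $|\varphi(\alpha_i)|\le|N_i|/2n<1/2$ by \eqref{Eq:small}.

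For $\epsilon\in\{0,1\}$, we call the discs an \emph{$\epsilon$-system} if
\begin{equation}\label{Eq:balance}
\lambda\mu(D_i)+|N_i|+\epsilon\varphi(\alpha_i)=m_i\qquad(1\le i\le n).
\end{equation}
This forces $m_i-n<\lambda\mu(D_i)\le m_i$. The system is \emph{at} $x\in S^n$ if $x_i\in\operatorname{int}D_i$ for all $i$. We allow the $x_i$ to coincide.

For a system at $x$ we have $N_i=\{j<i:x_j\in D_i\}$. Consequently, two $\epsilon$-systems at $x$ never satisfy $D_i\subsetneq D_i'$. Indeed, this would give $N_i\subseteq N_i'$, and the left side of \eqref{Eq:balance} would be strictly larger for $D_i'$.

Let $(X_i,o_i)$ be the universal cover of the pointed surface $(S,x_i)$. Lift $D_i$ to the disc containing $o_i$, and let $L_i$ be the boundary of this lift. Call two or three $\epsilon$-systems at $x$ \emph{transverse} if, for each $i$, their $i$-th circles in $S$ are in general position. Lemma~\ref{L:Floer} then applies in each $X_i$. On the sphere three discs cannot cover, because $\lambda>3m_n$.

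\subsection*{The action.}
Let $Y$ be the space of tuples $(y_i,\xi_i)_{i\le n}$, where $y_i\in X_i\setminus\{o_i\}$, the $y_i$ project to distinct points of $S$, and $\xi_i$ is a tangent line at $y_i$. It is connected. We view the torus of a system at $x$ as the subset $\prod L_i$ of $Y$, using the tangent lines of the circles.

Let $\eta$ be a piecewise smooth loop in $Y$. Fill it by a disc $v=(v_1,\dots,v_n)$ in $\prod X_i$. Let $I(v)$ be the total intersection number of the projection of $v$ with the diagonals of $S^n$. Let $\Mas(v_i)$ be the number of counterclockwise half-turns of $\xi_i$ in a trivialization of $v_i^*TX_i$. Put $\kappa_i=\frac12(\lambda+n-1-m_i)$ if $S$ is the sphere, and $\kappa_i=0$ otherwise. Define
\begin{equation}\label{Eq:action}
A_\epsilon(\eta)=I(v)+\epsilon\varphi(\eta)+\sum_{i=1}^n\Bigl(\lambda\int v_i^*\omega+(2\kappa_i-m_i)\,n_{o_i}(v_i)-\kappa_i\Mas(v_i)\Bigr),
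\end{equation}
where $\varphi$ is evaluated on the projection of $\eta$ to $\Conf_n(S)$.

This does not depend on $v$. That is clear when the $X_i$ are planes. On the sphere, adding the fundamental class to $v_i$ adds $(n-1)+\lambda+(2\kappa_i-m_i)-4\kappa_i=0$.

The function $A_\epsilon$ changes sign under reversal, is invariant under conjugation by paths and insertion of backtracks, and is additive under concatenation up to $D_\varphi$. It vanishes on every loop in the torus of an $\epsilon$-system. Indeed, it is a homomorphism on the abelian group $\pi_1(\B L)$, and $A_\epsilon(\alpha_i)=0$ is exactly \eqref{Eq:balance}.

Let $\B L,\B L'$ be the tori of transverse $\epsilon$-systems at $x$, and let $\sigma$ be a path in $Y$ from $w\in\B L$ to $w'\in\B L'$. The complex
$$
CF(\B L,\B L')=\bigotimes_i CF(L_i,L_i')
$$
has as its basis the points $y\in\prod(L_i\cap L_i')$. Let $\eta_y$ be the following loop. Go from $w$ to $y$ in $\B L$. Rotate each tangent line clockwise, by less than $\pi$, to that of $L_i'$. Go on to $w'$ in $\B L'$, and return along $\overline\sigma$. The two paths in the tori affect $A_\epsilon(\eta_y)$ only by $O(1)$. Let $a(y)$ be the supremum of $A_\epsilon(\eta_y)$ over their choices. With $\B e=e\otimes\dots\otimes e$, define
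$$
c_\epsilon(\B L,\B L';\sigma)=\min_{\zeta}\ \max_{y\in\operatorname{supp}\zeta}a(y),
$$
where $\zeta$ runs over the cycles representing $\B e$.

\begin{lemma}\label{L:c}
For three transverse $\epsilon$-systems at $x$ and composable paths $\sigma,\sigma'$,
$$
c_\epsilon(\B L,\B L'';\sigma'*\sigma)=c_\epsilon(\B L,\B L';\sigma)+c_\epsilon(\B L',\B L'';\sigma')+O(1).
$$
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_n)$ be a tuple of rigid triangles, or of rigid bigons, parametrized holomorphically by one disc with the same corners. Its boundary runs along the tori. We make it a loop $\partial u$ in $Y$ by rotating the tangent lines clockwise at the inputs and counterclockwise at the output. The tangent line of an immersed convex polygon makes two half-turns if it turns left at every corner, and each input loses one of them. So $\Mas(u_i)=0$ for triangles and $\Mas(u_i)=1$ for bigons.

The projection of $u$ to $S^n$ is holomorphic and misses the diagonals on the boundary. After a small local perturbation, it meets them transversely and positively in $I(u)\ge0$ distinct points. Thus the braid $\partial u$ is a product of $I(u)$ conjugates of meridians, and \eqref{Eq:small} gives
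$$
I(u)+\epsilon\varphi(\partial u)\ge0 .
$$
The areas in \eqref{Eq:action} are positive, and $2\kappa_i\ge m_i$ on the sphere. Put $\kappa=\sum\kappa_i$ and $m=\sum m_i$. Using Lemma~\ref{L:Floer}(3) we obtain
\begin{align}
A_\epsilon(\partial u)&\ge0&&\text{for triangles counted by the product,}\label{Eq:tri}\\
A_\epsilon(\partial u)&\ge\kappa-m&&\text{for bigons counted by }\B U=U\otimes\dots\otimes U.\label{Eq:big}
\end{align}

If $u$ is a tuple of triangles with inputs $y,y'$ and output $y''$, then $A_\epsilon(\partial u)=a(y)+a(y')-a(y'')+O(1)$. Multiply two minimizing cycles. Since $\B e\cdot\B e=\B e$, inequality \eqref{Eq:tri} yields
\begin{equation}\label{Eq:sub}
c_\epsilon(\B L,\B L'';\sigma'*\sigma)\le c_\epsilon(\B L,\B L';\sigma)+c_\epsilon(\B L',\B L'';\sigma')+O(1).
\end{equation}

Next we show that
\begin{equation}\label{Eq:dual}
c_\epsilon(\B L,\B L';\sigma)+c_\epsilon(\B L',\B L;\overline\sigma)\le O(1).
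\end{equation}
Let $a'$ and $c'$ be the action and the minimax for $(\B L',\B L;\overline\sigma)$. The two loops associated with a generator $y$ concatenate, up to backtracks, to one clockwise half-turn in each coordinate. Hence
$$
a(y)+a'(y)=\kappa+O(1).
$$
By the definition of $c'$, a cycle representing $\B e$ in $CF(\B L',\B L)$ does not lie in the span of the boundaries and the generators with $a'<c'$. Choose a linear functional that vanishes on this span and equals $1$ on that cycle. By Lemma~\ref{L:Floer}(2), the functional is a cycle $\zeta\in CF(\B L,\B L')$ whose class contains $\theta\otimes\dots\otimes\theta$ with coefficient $1$. It is supported where $a'\ge c'$, that is, where $a\le\kappa-c'+O(1)$.

Since $Ue=0$ and $U\theta=e$, the cycle $\B U\zeta$ represents $\B e$. For a tuple of bigons with input $y$ and output $y'$, we have $A_\epsilon(\partial u)=a(y)-a(y')+O(1)$. By \eqref{Eq:big}, $\B U\zeta$ is supported where $a\le m-c'+O(1)$. This proves \eqref{Eq:dual}.

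Finally, \eqref{Eq:sub} for the triple $(\B L,\B L'',\B L')$ and \eqref{Eq:dual} give
\begin{align*}
c_\epsilon(\B L,\B L';\sigma)&\le c_\epsilon(\B L,\B L'';\sigma'*\sigma)+c_\epsilon(\B L'',\B L';\overline{\sigma'})+O(1)\\
&\le c_\epsilon(\B L,\B L'';\sigma'*\sigma)-c_\epsilon(\B L',\B L'';\sigma')+O(1),
\end{align*}
which is the inequality opposite to \eqref{Eq:sub}.
\end{proof}

\subsection*{Frames.}
To isolate the contribution of $\varphi$ we subtract $c_0$ from $c_1$. A \emph{frame} $\B s$ consists of
\begin{itemize}
\item a $0$-system $(D_i^0)$ and a $1$-system $(D_i^1)$ such that, for each $i$, one of $D_i^0,D_i^1$ contains the other;
\item a point $w$ common to their tori $\B L^0$ and $\B L^1$;
\item a path $p$ in $\Conf_n(S)$ from $z$ to $w$, up to homotopy.
\end{itemize}
Its \emph{domain} is the open set $W(\B s)=\prod\operatorname{int}(D^0_i\cap D_i^1)\subset S^n$. For $x\in W(\B s)$, the lifted circles are tangent at the lift of $w$. So $w$ determines one point of $Y$, lying on both tori. We call the frame \emph{simple} if its two systems coincide and consist of pairwise disjoint discs.

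An element $f\in\cD$ acts on frames, replacing $p$ by $\{f_t(w)\}*p$. The choice of isotopy will not matter, for the same reason as in Section~\ref{S:prelim}.

\begin{lemma}\label{L:Q}
There are real numbers $Q_x(\B s,\B s')$, defined for all frames $\B s,\B s'$ and all $x\in W(\B s)\cap W(\B s')$, with the following properties.
\begin{enumerate}
\item $Q_x(\B s,\B s'')=Q_x(\B s,\B s')+Q_x(\B s',\B s'')+O(1)$.
\item $Q_{f(x)}(f\B s,f\B s')=Q_x(\B s,\B s')$ for $f\in\cD$.
\item $Q_x(\B s,\B s')$ is Borel in $x$. For a smooth path $\{f_t\}$ in $\cD$, the function $Q_x(f_t\B s,\B s')$ is locally bounded in $(t,x)$ where it is defined.
\item Suppose $\B s,\B s'$ are simple, and their $i$-th discs lie in $V_i$, where $V_1,\dots,V_n$ are pairwise disjoint open discs. Then $Q_x(\B s,\B s')=\varphi(\overline{p'}*\sigma*p)+O(1)$ for any path $\sigma$ from $w$ to $w'$ in $\prod V_i$.
\end{enumerate}
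\end{lemma}

\begin{proof}
Call frames transverse if their $0$-systems are transverse and so are their $1$-systems. For a transverse pair, and a path $\sigma$ in $Y$ from $w$ to $w'$, consider
\begin{equation}\label{Eq:q}
c_1(\B L^1,\B L'^1;\sigma)-c_0(\B L^0,\B L'^0;\sigma)+\varphi(\overline{p'}*\sigma*p).
\end{equation}
Inserting a loop $\eta$ into $\sigma$ changes $c_\epsilon$ by $-A_\epsilon(\eta)+O(1)$, and changes the last term by $\varphi(\eta)+O(1)$. Since $A_1-A_0=\varphi$, expression \eqref{Eq:q} is independent of $\sigma$ up to $O(1)$. Let $q_x(\B s,\B s')$ be its supremum over $\sigma$.

By Lemma~\ref{L:c}, $q_x$ satisfies (1) on transverse triples. Given finitely many frames at $x$, a generic small Hamiltonian perturbation of one of them is a frame at $x$ in general position with respect to all of them. Applying (1) twice with such an auxiliary frame gives $q_x(\B s,\B s')+q_x(\B s',\B s)=O(1)$.

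For an arbitrary pair put
$$
Q_x(\B s,\B s')=\sup_{\B s^*}\bigl(q_x(\B s,\B s^*)+q_x(\B s^*,\B s')\bigr),
$$
where $\B s^*$ runs over the frames at $x$ transverse to $\B s$ and to $\B s'$. Any two terms of this supremum differ by $O(1)$, as one sees by comparing both with a generic third choice. Using a single generic $\B s^*$ for three frames now proves (1).

An element of $\cD$ lifts to the pointed covers. It preserves the polygon counts and every term of \eqref{Eq:action}, since it takes each loop in $\Conf_n(S)$ to a freely homotopic one. This gives (2).

For a fixed $\B s^*$ and fixed paths $\sigma$, the expressions \eqref{Eq:q} are unchanged when $x$ moves slightly. Hence $Q_x$ is lower semicontinuous in $x$. If a transverse pair is also moved slightly in the $C^1$-topology, its complex stays the same and its actions change by a bounded amount. Since each term of the suprema computes $Q$ up to $O(1)$, this proves (3).

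For (4), suppose first that the frames are transverse. Take $\sigma$ over the product of the lifts of the $V_i$ containing $o_i$. Every loop $\eta_y$ then projects into the contractible set $\prod V_i\subset\Conf_n(S)$, so $\varphi(\eta_y)=0$. Hence $c_1=c_0$ in \eqref{Eq:q}. In general, apply this to $(\B s,\B s^*)$ and $(\B s^*,\B s')$, where $\B s^*$ is a small perturbation of $\B s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:F}]
Fix $k$. By compactness of $\Sigma^n$ there is $\rho>0$ with the following property: the coordinates of any $x\in\Sigma^n$ can be covered by pairwise disjoint open discs in $S$ of diameter less than $1/k$ and area greater than $\rho$. Choose $\lambda>3m_n$ with $\lambda\rho>m_n$.

We construct a frame at a given $x\in\Sigma^n$. In each covering disc, we give the indices $i$ of the coordinates lying there nested discs, increasing with $i$, each containing all these coordinates in its interior. This pattern determines the sets $N_i$. Equation \eqref{Eq:balance} then prescribes the areas of $D_i^0$ and $D_i^1$, both in the interval $((m_i-n)/\lambda,m_i/\lambda]$. These intervals are disjoint and increase with $i$, so the areas can be realized. We choose the smaller of $D_i^0,D_i^1$ inside the larger, touching it at a point $w_i$, and take them equal if their areas agree. We put $p=\ell_w$ if $w\in\Omega$, and choose $p$ arbitrarily otherwise. All discs of this frame have diameter less than $1/k$. If the $D_i^0$ are pairwise disjoint, the frame is simple.

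By compactness, there are finitely many such frames $\B s_j$ and compact sets $K_j\subset W(\B s_j)$ covering $\Sigma^n$. Put $\B s(x)=\B s_j$ for the least $j$ with $x\in K_j$, and define
$$
F'_k(f,x)=Q_{f(x)}\bigl(f\B s(x),\B s(f(x))\bigr).
$$

By Lemma~\ref{L:Q}(1) and (2),
\begin{align*}
F_k'(fg,x)&=Q_{fgx}\bigl(fg\B s(x),f\B s(gx)\bigr)+Q_{fgx}\bigl(f\B s(gx),\B s(fgx)\bigr)+O(1)\\
&=F_k'(g,x)+F_k'(f,gx)+O(1).
\end{align*}
So $F'_k$ satisfies (a). It satisfies (b) by Lemma~\ref{L:Q}(3), because each set $\{(t,x):x\in K_j,\ f_t(x)\in K_l\}$ is compact.

Let $B_k$ be a closed disc in the interior of $\Sigma$ that misses the finitely many circles of the frames $\B s_j$. Every $f\in\Ham(B_k)$ fixes every $\B s_j$. Let $K_j'$ be the set of tuples obtained from points of $K_j$ by moving the coordinates lying in $B_k$ arbitrarily within $B_k$. It is a compact subset of $W(\B s_j)$ and contains $f(K_j)$. Thus $F'_k(f,x)$ is a value of $Q_{x'}(\B s_j,\B s_l)$ with $x'\in K_j'\cap K_l$, for some $j,l$. These values are bounded by Lemma~\ref{L:Q}(3), which gives (c).

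Now let $f_k\to f$ and $x_k\to x$ be as in (d). Choose neighbourhoods $V\subset\Omega$ of $x$ and $V'\subset\Omega$ of $f(x)$, each a product of pairwise disjoint open discs, with $f(\overline V)\subset V'$. For large $k$ we have $f_k(V)\subset V'$. Moreover, the discs of $\B s(x_k)$ lie in the factors of $V$, and those of $\B s(f_kx_k)$ lie in the factors of $V'$. Both frames are therefore simple, with paths $\ell_w$ and $\ell_{w'}$. By Lemma~\ref{L:Q}(4),
$$
F_k'(f_k,x_k)=\varphi\bigl(\overline{\ell_{w'}}*\sigma*\{f_{k,t}(w)\}*\ell_w\bigr)+O(1),
$$
where $\sigma$ lies in $V'$. Move $w$ to $x_k$ in $V$, and $w'$ to $f_k(x_k)$ in $V'$. This deforms the loop into $\gamma(f_k,x_k)$. Hence, for large $k$,
$$
|F_k'(f_k,x_k)-\varphi(\gamma(f_k,x_k))|\le C_1,
$$
with $C_1$ depending only on $n$.

Finally, put $F_k(f,x)=\varphi(\gamma(f,x))$ whenever $x,f(x)\in\Omega$ and this number is within $C_1$ of $F_k'(f,x)$. Put $F_k(f,x)=F_k'(f,x)$ otherwise. Since $|F_k-F_k'|\le C_1$, properties (a), (b) and (c) persist. Property (d) holds because $\varphi(\gamma(f_k,x_k))=\varphi(\gamma(f,x))$ for large $k$.
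\end{proof}

\section{Continuity and semi-boundedness}

In this section $\Sigma$ is closed of positive genus.

\begin{proof}[Proof of Theorem~\ref{T:cont}]
Changing the paths $\ell_x$ changes the integrand of \eqref{Eq:GG}, up to a uniformly bounded error, by $h(fx)-h(x)$ with $h$ measurable. An integrable function of this form has zero integral, as one sees by truncating $h$. So $\overline\Psi$ does not depend on the paths, provided the integrals converge. Relabelling the points preserves $\mu^n$. We may therefore replace $\varphi$ by $\varphi^s$, which extends to a homogeneous quasimorphism on $B_n(\Sigma)$; compare \cite[Section 3]{Is}. Then (1) implies (2) and (3) by \cite[Theorem 1.1]{BKMS}.

Each of (2) and (3) implies that $\overline\Psi$ vanishes on $\Ham(B)$ for all discs $B$ of small area. For (2) this is \cite[Theorem 1.7]{EPP}. Under (3), every $f\in\cD$ with $\overline\Psi(f)\ne0$ is undistorted in $\Homeo_0(\Sigma)$, by \cite[Theorem 1.6]{BKMS}. But homeomorphisms supported in a disc are distorted \cite{CF,Mi}.

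Let $g$ be a compactly supported area preserving diffeomorphism of the disc of area one. Let $g_a$ be a rescaled copy of $g$ in a disc $B\subset\Delta$ of area $a$. Split \eqref{Eq:GG} according to the number $j$ of points in $B$, and use the independence of paths on each piece. This gives
$$
\overline\Psi(g_a)=\sum_{j=1}^n\binom nj a^j(1-a)^{n-j}\,\Gamma_j(g),
$$
where $\Gamma_j$ is the homogeneous Gambaudo--Ghys quasimorphism of the disc associated with the restriction of $\varphi^s$ to $B_j(\Delta)\le B_n(\Delta)$. The left side vanishes for small $a$, and the polynomials $a^j(1-a)^{n-j}$ are linearly independent. So $\Gamma_n=0$. By Ishida's theorem \cite[Theorem 1.2]{Is}, the Gambaudo--Ghys construction is injective on homogeneous quasimorphisms of $B_n(\Delta)$. Hence (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conj}]
We use two facts established in the proof of \cite[Theorem 1.1]{BKMS}. First, $M(f)=\operatorname{ess\,sup}_x|\varphi(\gamma(f,x))|$ is finite for each $f\in\Homeo_0(\Sigma)$. Second, $\Psi$ is bounded on a $C^0$-neighbourhood of the identity. Suppose that $\Psi$ is a quasimorphism on $\Homeo_0(\Sigma)$.

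Call a diffeomorphism $f$ \emph{anchored} if some isotopy from the identity to $f$ fixes a disc $B$ pointwise. Then $\gamma(f^k,x)$ is trivial for $x\in B^n$. For $h\in\Diff_0(\Sigma)$ we have
$$
\gamma(hf^kh^{-1},hx)=\gamma(h,f^kx)\,\gamma(f^k,x)\,\gamma(h,x)^{-1},
$$
and therefore
$$
|\Psi(hf^kh^{-1})|\le2M(h)+2D_\varphi+k\bigl(M(f)+D_\varphi\bigr)\bigl(1-\mu(hB)^n\bigr).
$$
Divide by $k$ and let $k\to\infty$. The homogenization is invariant under conjugation, and $\mu(hB)$ can be made arbitrarily close to $1$. Hence $\overline\Psi(f)=0$.

Every $f\in\Diff_0(\Sigma)$ is a product of two anchored diffeomorphisms. To see this, take a smooth isotopy $\{f_t\}$ and a point $y\in\Sigma$. Cut off the generating vector field outside a neighbourhood of the curve $\{f_t(y)\}$, chosen to miss some disc. The resulting isotopy $\{g_t\}$ agrees with $\{f_t\}$ near $y$, so both $g_1$ and $g_1^{-1}f$ are anchored.

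Every element of $\Homeo_0(\Sigma)$ is the product of an element of $\Diff_0(\Sigma)$ and a homeomorphism arbitrarily close to the identity. Thus $\overline\Psi$ is bounded, and so is $\Psi$.

Finally, $1$-bounded $1$-cochains are just bounded functions. So if $[\delta\Psi]$ has a bounded representative, then $\Psi$ is a quasimorphism. It is then bounded, and $[\delta\Psi]=0$.
\end{proof}

\end{document}
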